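# A short proof that graphs of bounded degree and treewidth have linear induced size-Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter and Sudakov proved that graphs of bounded degree and bounded treewidth have linear induced size-Ramsey numbers. They used a regularity argument to reduce this to the non-induced theorem of Berger et al., which they took as a black box. We replace the reduction by an explicit construction and the pigeonhole principle. We replace the black box by one application of Ramsey's theorem and an averaging argument, which reduce it to the classical case of trees.

## 1. Introduction

Write $G\to(H)_q$ if every $q$-colouring of $E(G)$ contains a monochromatic copy of $H$. Write $G\to_{\rm ind}(H)_q$ if this copy can always be chosen to be an induced subgraph of $G$. The induced size-Ramsey number $\hat r_{\rm ind}(H;q)$ is the least number of edges in a graph $G$ with $G\to_{\rm ind}(H)_q$.

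**Theorem 1** (Hunter and Sudakov [9]). *If $H$ has $n$ vertices, maximum degree at most $k$ and treewidth at most $w$, then $\hat r_{\rm ind}(H;q)=O_{k,w,q}(n)$.*

### Previous work

Linear induced bounds were proved for cycles by Haxell, Kohayakawa and Łuczak [8], and for bounded-degree trees by Girão and Hurley [7]. The non-induced version of Theorem 1 is due to Friedman and Pippenger [6] for trees, to Kamčev, Liebenau, Wood and Yepremyan [10] for two colours, and to Berger, Kohayakawa, Maesaka, Martins, Mendonça, Mota and Parczyk [1] in general.

The only earlier proof of Theorem 1 that we know is that of [9]. It has two parts.

1. It quotes the theorem of [1], in the bounded-degree form recorded in [5]. That theorem is proved by induction on the number of colours. The induction carries along pseudorandom graphs of large girth and uses a dichotomy between expanding subgraphs and large multipartite holes.
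2. It converts the resulting host into an induced host. This uses random bipartite gadgets, a regularity-type theorem [12] iterated over a decomposition into matchings as in [3], and a greedy embedding that tracks candidate sets.

### What is new

We give new, short proofs of both parts, which we state as Propositions 2 and 3. Let $T\boxtimes K_m$ be the graph obtained from $T$ by replacing each vertex with an $m$-clique and each edge with a complete bipartite graph.

**Proposition 2.** *For all $d,m,q$ there is $C$ with the following property. For every $n$ there is a graph $G$ with $|V(G)|\le Cn$ and $\Delta(G)\le C$ such that $G\to(T\boxtimes K_m)_q$ for every tree $T$ with at most $n$ vertices and $\Delta(T)\le d$.*

**Proposition 3.** *For all $\Delta,q$ there is $s$ with the following property. For every graph $G$ with $\Delta(G)\le\Delta$ there is a graph $G^*$ with $|V(G^*)|\le s|V(G)|$ and $\Delta(G^*)\le s\Delta$ such that, for every $H$,*
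$$G\to(H)_q\quad\Longrightarrow\quad G^*\to_{\rm ind}(H)_q .$$

Our proof of Proposition 2 treats all colours at once. Our proof of Proposition 3 uses no randomness, no regularity and no embedding procedure. As in [9], the constant in Theorem 1 is of tower type. We do not address the separate explicit estimates in [9] for trees and their bipartite blow-ups.

Besides Ramsey's theorem we use two classical facts. Neither concerns colourings, and the earlier proof also needs both, through [1]. Their standard proofs are in the appendix for completeness. Below, $N_F(X)$ is the set of all vertices of $F$ with a neighbour in $X$.

**Fact A** (Ding and Oporowski [4]; see also Wood [14]). *For all $k,w$ there are $d,m$ such that every $n$-vertex graph with maximum degree at most $k$ and treewidth at most $w$ is a subgraph of $T\boxtimes K_m$ for some tree $T$ with at most $n$ vertices and $\Delta(T)\le d$.*

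**Fact B** (Friedman and Pippenger [6]). *Let $F$ be a nonempty graph with $|N_F(X)|\ge(d+1)|X|$ whenever $|X|\le 2n$. Then $F$ contains every tree with at most $n$ vertices and maximum degree at most $d$.*

**Proof of Theorem 1.** Fact A gives $H\subseteq T\boxtimes K_m$, so the graph $G$ of Proposition 2 satisfies $G\to(H)_q$. Proposition 3, with $\Delta=C$, gives $G^*\to_{\rm ind}(H)_q$ and $e(G^*)\le s^2C^2n$. Both $C$ and $s$ depend only on $k,w,q$. ∎

## 2. Making the copy induced: proof of Proposition 3

As in [9], we blow up $G$ and turn a colouring of the blow-up into a colouring of $G$. In our blow-up, a vertex writes a letter on each incident edge, and an edge is present exactly when its two ends write the same letter on it. The pigeonhole argument with rapidly growing alphabets is borrowed from Shelah's proof of the Hales–Jewett theorem [13].

**Alphabets.** Let $E_v$ be the set of edges of $G$ at the vertex $v$. For an edge $g=uv$ put $E_g=E_u\cup E_v$. Each $E_g$ has at most $2\Delta$ elements, and each edge lies in at most $2\Delta$ of the sets $E_g$. We can therefore greedily give each edge a *rank* in $\{1,\dots,4\Delta^2\}$ so that the edges within each $E_g$ have distinct ranks. Define the nondecreasing sequence
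$$M_0=2,\qquad M_r=1+q^{\,2\Delta M_{r-1}^{2\Delta}},$$
and give each edge $e$ of rank $r$ an alphabet $A_e$ of $M_r$ letters.

**The host.** The vertices of $G^*$ are the pairs $(v,x)$ with $v\in V(G)$ and $x\in\prod_{e\in E_v}A_e$. Its edges are given by
$$(u,x)\sim(v,y)\quad\Longleftrightarrow\quad uv\in E(G)\ \text{ and }\ x(uv)=y(uv).$$
The bounds on order and degree hold with $s=(M_{4\Delta^2})^{\Delta}$.

For an edge $g=uv$ we have $E_u\cap E_v=\{g\}$. Merging $x$ and $y$ therefore identifies the edges of $G^*$ above $g$ with the points of $\prod_{e\in E_g}A_e$. So a $q$-colouring of $E(G^*)$ is a family of functions
$$\chi_g:\prod_{e\in E_g}A_e\to[q]\qquad(g\in E(G)).$$
Fix such a colouring.

**Shrinking the alphabets.** We go through the edges in order of decreasing rank, breaking ties arbitrarily, and shrink each alphabet to two letters.

Suppose it is the turn of $e$, which has rank $r$. Let $f\ne e$ lie in a common set $E_g$ with $e$. Either $f$ has smaller rank, or its alphabet has already been shrunk. In both cases $|A_f|\le M_{r-1}$.

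For a letter $a\in A_e$, list the colours
$$\chi_g(a,z)\qquad\text{for all $g$ with $e\in E_g$ and all } z\in\prod_{f\in E_g\setminus\{e\}}A_f,$$
where $a$ occupies coordinate $e$. The list has at most $2\Delta M_{r-1}^{2\Delta}$ entries, so there are fewer than $M_r$ possible lists. Hence two letters have the same list. Shrink $A_e$ to these two letters. Now no $\chi_g$ depends on coordinate $e$, and later shrinking preserves this.

At the end, each $\chi_g$ is constant on the product of the two-letter alphabets.

**The induced copy.** Colour each edge $g$ of $G$ with the constant value of $\chi_g$. If $G\to(H)_q$, this colouring contains a copy of $H$ in some colour $c$. We identify this copy with $H$.

For every edge $e=uv$ of $G$, choose letters $x_u(e)$ and $x_v(e)$ from the two-letter alphabet $A_e$. Make them equal if $e\in E(H)$ and different otherwise. This defines a vertex $(v,x_v)$ of $G^*$ for every $v\in V(H)$. Two such vertices $(u,x_u)$ and $(v,x_v)$ are adjacent exactly when $uv\in E(H)$, and then the edge between them has colour $c$. They form a monochromatic induced copy of $H$. ∎

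## 3. The non-induced host: proof of Proposition 2

We need the density form of the Friedman–Pippenger theorem [6] for a host that is a union of perfect matchings. It follows from Fact B by the usual first-moment calculation. Edges and degrees in multigraphs are counted with multiplicity.

**Lemma 4.** *Let $d,n\ge1$ and $0<\delta\le1$. Put $D=\lceil 8(d+2)/\delta\rceil$ and $N=8D^3n$. There is a bipartite multigraph $B$, with $N$ vertices on each side and consisting of $D$ perfect matchings, in which every set of at least $\delta DN$ edges contains every tree with at most $n$ vertices and maximum degree at most $d$.*

**Proof.** Choose the $D$ matchings independently and uniformly at random. Let $S$ be a set of $t$ vertices, where $1\le t\le 2(d+2)n\le Dn/4$. At most $Dt$ edges have their left end in $S$. The probability that $2t$ specified ones all have their right end in $S$ is at most $(t/N)^{2t}$. So the probability that some $t$-set spans at least $2t$ edges is at most
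$$\binom{2N}{t}\binom{Dt}{2t}\Big(\frac tN\Big)^{2t}\le\Big(\frac{\mathrm e^3D^2t}{2N}\Big)^t\le\Big(\frac{\mathrm e^3}{64}\Big)^t<3^{-t}.$$
Since $\sum_{t\ge1}3^{-t}<1$, we can fix $B$ in which every nonempty set $S$ of at most $2(d+2)n$ vertices spans fewer than $2|S|$ edges.

Take at least $\delta DN$ edges of $B$, and repeatedly delete vertices of degree less than $\delta D/2$. This removes fewer than $\delta DN$ edges, so it leaves a nonempty multigraph $F$ with minimum degree at least $\delta D/2\ge4(d+2)$.

Suppose $X\subseteq V(F)$ has $|X|\le2n$ and $|N_F(X)|<(d+1)|X|$. Then $X\cup N_F(X)$ has fewer than $(d+2)|X|$ vertices and spans at least $2(d+2)|X|$ edges, contrary to the choice of $B$. Hence Fact B applies to the simple graph underlying $F$. ∎

Hosts built from powers of expanders go back to Clemens et al. [2]. We use a layered version, in which fixing one matching between each pair of consecutive layers produces disjoint cliques.

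**Proof of Proposition 2.** By Ramsey's theorem, choose $L$ with $K_L\to(K_{2m})_q$. Take $D$, $N$ and $B$ from Lemma 4 with
$$\delta=\frac1{q\binom L{2m}}.$$

**The host.** Take disjoint layers $V_1,\dots,V_L$ of $N$ vertices each, and place a copy of $B$ between each pair of consecutive layers. A *thread* is a path in this multigraph with one vertex in each layer. Paths that use different parallel edges count as different threads.

A thread has a *word* $(a_1,\dots,a_{L-1})\in[D]^{L-1}$, where $a_i$ records which matching it uses between $V_i$ and $V_{i+1}$. Each word has exactly $N$ threads, and they partition the vertex set.

Let $G$ be the simple graph on $V_1\cup\dots\cup V_L$ obtained by making every thread a clique. It has $LN=8LD^3n$ vertices. Each vertex lies in $D^{L-1}$ threads, so $\Delta(G)\le LD^{L-1}$. Since $L$ and $D$ depend only on $d,m,q$, these bounds are as required.

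**Averaging.** Fix a $q$-colouring of $E(G)$. Every thread contains a monochromatic $K_{2m}$. So there are a colour $c$ and a set $I\subseteq[L]$ of size $2m$ such that at least a $\delta$-fraction of all threads are *good*, meaning that their vertices in the layers indexed by $I$ form a clique of colour $c$.

Let $j$ be the $m$th smallest element of $I$. Group the threads according to the letters $(a_i)_{i\ne j}$. Each group has $DN$ threads, so some group contains at least $\delta DN$ good ones. Fix this group.

**The copy.** We have now fixed one perfect matching between $V_i$ and $V_{i+1}$ for every $i\ne j$. These matchings split $V_1\cup\dots\cup V_j$ into disjoint paths $P_x$, one through each $x\in V_j$. They also split $V_{j+1}\cup\dots\cup V_L$ into disjoint paths $P_y$, one through each $y\in V_{j+1}$.

For $v\in V_j\cup V_{j+1}$, let $Q_v$ be the set of vertices of $P_v$ in the layers indexed by $I$. The sets $Q_v$ are pairwise disjoint, and each has exactly $m$ elements by the choice of $j$.

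The threads in our group correspond one-to-one to the edges of the copy of $B$ between $V_j$ and $V_{j+1}$: the edge $xy$ joins $P_x$ to $P_y$. Hence $Q_x\cup Q_y$ is a clique of colour $c$ for at least $\delta DN$ edges $xy$ of $B$. By Lemma 4, these edges contain a copy of $T$. Replacing each vertex $v$ of this copy by $Q_v$ gives a copy of $T\boxtimes K_m$ in colour $c$. ∎

This completes the proof of Theorem 1.

**Remark.** The proof of Proposition 2 also works for $r$-uniform hypergraphs. Choose $L$ by the hypergraph Ramsey theorem, and take all $r$-subsets of threads as edges. With $m=r$ and $T$ an $n$-vertex path, we get disjoint $r$-sets $Q_1,\dots,Q_n$ such that all $r$-subsets of all the sets $Q_i\cup Q_{i+1}$ have one colour. Listing these vertices in order gives a monochromatic tight path. This reproves the theorem of Letzter, Pokrovskiy and Yepremyan [11] that tight paths have linear size-Ramsey numbers.

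## Appendix: the two classical facts

Nothing in this appendix is new.

**Proof of Fact A.** Assume $k\ge1$, and put $z=2k(w+1)$, $t=kz$ and $m=2t+z$.

First let $J$ have treewidth at most $w$, and let $W\subseteq V(J)$ have size at most $2kt$. We find a set $Z$ of at most $z$ vertices such that each component of $J-Z$ has at most $t$ vertices of $W$. Root a tree-decomposition of $J$ with bags of size at most $w+1$. While more than $t$ vertices of $W$ remain, take a deepest node whose subtree's bags contain more than $t$ of them. Add its bag to $Z$, and delete from the graph and the decomposition all vertices appearing in that subtree. There are at most $2k$ steps, so $|Z|\le z$. Each component of $J-Z$ either survives to the end, or is deleted in one step and lies in the subtree of a single child of the chosen node. Either way it has at most $t$ vertices of $W$.

Now suppose also that $J$ is connected with $\Delta(J)\le k$, and let $S\subseteq V(J)$ satisfy $1\le|S|\le2t$. We claim that $V(J)$ has a partition into nonempty parts of size at most $m$, one of them containing $S$, whose quotient graph is a tree. Here two parts are adjacent in the quotient if an edge joins them.

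We use induction on $|V(J)|$. Take $Z$ as above for $W=N_J(S)$, and make $R=S\cup Z$ a part. For each component $J'$ of $J-R$, the set $S'=N_J(R)\cap V(J')$ is nonempty and has size at most $t+kz=2t$. Partition $J'$ by applying the induction hypothesis to $(J',S')$. Then $R$ is adjacent to exactly one part of each $J'$, which proves the claim.

The quotient tree has maximum degree at most $km$. Apply the claim to each component of the given graph, and link the resulting trees by a path through one node of each. This proves Fact A with $d=km+2$. ∎

**Proof of Fact B.** For a tree $S\subseteq F$ and a set $X\subseteq V(F)$, put
$$\sigma_S(X)=|N_F(X)\setminus V(S)|-\sum_{x\in X}(d-\deg_Sx),$$
where $\deg_Sx=0$ for $x\notin V(S)$. Call $S$ *extendable* if $\sigma_S(X)\ge0$ whenever $|X|\le2n$. For such $X$ the hypothesis gives $\sigma_S(X)\ge|X|-|V(S)|$, so a single vertex is extendable. It suffices to show that if $S$ is extendable, $|V(S)|<n$, and $v\in V(S)$ has $\deg_Sv<d$, then we can add a leaf at $v$ and keep the tree extendable.

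Call $X$ *tight* if $|X|\le2n$ and $\sigma_S(X)=0$. By the inequality above, tight sets have fewer than $n$ elements. Since $\sigma_S$ is submodular and is nonnegative on sets of size at most $2n$, the union of two tight sets is tight. So the union $Y$ of all tight sets avoiding $v$ is tight.

As $\sigma_S(Y\cup\{v\})\ge0=\sigma_S(Y)$ and $\deg_Sv<d$, the vertex $v$ has a neighbour $y\notin N_F(Y)\cup V(S)$. Add the edge $vy$ to $S$. This lowers $\sigma_S(X)$ by at most one, and only when $y\in N_F(X)$ and $v\notin X$. No such $X$ is tight, so the new tree is extendable. ∎

## References

1. S. Berger, Y. Kohayakawa, G. S. Maesaka, T. Martins, W. Mendonça, G. O. Mota and O. Parczyk, The size-Ramsey number of powers of bounded degree trees, *J. London Math. Soc.* 103 (2021), 1314–1332.
2. D. Clemens, M. Jenssen, Y. Kohayakawa, N. Morrison, G. O. Mota, D. Reding and B. Roberts, The size-Ramsey number of powers of paths, *J. Graph Theory* 91 (2019), 290–299.
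3. D. Conlon, R. Nenadov and M. Trujić, On the size-Ramsey number of grids, *Combin. Probab. Comput.* 32 (2023), 874–880.
4. G. Ding and B. Oporowski, Some results on tree decomposition of graphs, *J. Graph Theory* 20 (1995), 481–499.
5. N. Draganić, M. Kaufmann, D. Munhá Correia, K. Petrova and R. Steiner, Size-Ramsey numbers of structurally sparse graphs, arXiv:2307.12028.
6. J. Friedman and N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987), 71–76.
7. A. Girão and E. Hurley, Embedding induced trees in sparse expanding graphs, arXiv:2406.04260.
8. P. Haxell, Y. Kohayakawa and T. Łuczak, The induced size-Ramsey number of cycles, *Combin. Probab. Comput.* 4 (1995), 217–239.
9. Z. Hunter and B. Sudakov, Induced Ramsey problems for trees and graphs with bounded treewidth, arXiv:2406.00352.
10. N. Kamčev, A. Liebenau, D. R. Wood and L. Yepremyan, The size Ramsey number of graphs with bounded treewidth, *SIAM J. Discrete Math.* 35 (2021), 281–293.
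11. S. Letzter, A. Pokrovskiy and L. Yepremyan, Size-Ramsey numbers of tight paths, arXiv:2507.01498.
12. Y. Peng, V. Rödl and A. Ruciński, Holes in graphs, *Electron. J. Combin.* 9 (2002).
13. S. Shelah, Primitive recursive bounds for van der Waerden numbers, *J. Amer. Math. Soc.* 1 (1988), 683–697.
14. D. R. Wood, On tree-partition-width, *European J. Combin.* 30 (2009), 1245–1253.
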